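\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\mF}{\mathbb F}
\newcommand{\mR}{\mathbb R}
\newcommand{\dimWL}{\dim_{\scriptscriptstyle\mathrm{WL}}}

\begin{document}

\title[Strongly regular graphs of dimension three]{Almost all Fon-Der-Flaass graphs have Weisfeiler-Leman dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Guo, Gavrilyuk, and Ponomarenko found $n^{\mathsf{\Omega}(n^{2/3})}$ strongly regular $n$-vertex graphs of Weisfeiler-Leman dimension at most $4$ among the Fon-Der-Flaass graphs. We prove that almost all Fon-Der-Flaass graphs, constructed from arbitrary affine designs, have dimension exactly $3$, the least possible value. All those constructed from Desarguesian planes have dimension at most $4$. We also show that for every $C$ and infinitely many $n$, there are more than $n^{Cn}$ nonisomorphic strongly regular $n$-vertex graphs with the same parameters and of dimension $3$.
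\end{abstract}

\maketitle

\section{Introduction}

A regular graph is \emph{strongly regular} if the number of common neighbors of two distinct vertices is determined by whether they are adjacent. Its \emph{parameters} are the order, the degree, and these two numbers. The \emph{Weisfeiler-Leman dimension} $\dimWL(X)$ of a graph $X$ is the least $m$ for which the $m$-dimensional Weisfeiler-Leman algorithm distinguishes $X$ from every graph not isomorphic to it. In a strongly regular graph, the $2$-dimensional algorithm sees only the parameters. So the dimension is at least $3$ whenever the parameters do not determine the graph.

Novotn\'y \cite{Nov} and Dbouk, Germany, Mouawad, and Najem \cite{DGMN} recently proved that the largest dimension of a strongly regular graph with at most $n$ vertices is $\Theta(\log n)$. Less is known about how many of these graphs have small dimension. Cai, Guo, Gavrilyuk, and Ponomarenko \cite[Theorem~1.1]{CGGP} constructed, for every large power $q$ of $2$, a family of $q^{\mathsf{\Omega}(q^2)}$ strongly regular graphs of order $n=q^2(q+2)$ and dimension at most $4$. To our knowledge, this has not been improved.

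Their graphs come from the construction of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}, see Section~\ref{s:fdf}. Its input consists of
\begin{itemize}
\item affine designs $A_1,\ldots,A_{r+1}$ with equal parameters and $r$ parallel classes,
\item a \emph{coloring} $\cL$, which assigns the classes of each $A_i$ to the indices $j\ne i$,
\item a set $\Sigma$ of bijections between the assigned classes.
\end{itemize}
For given designs, let $\fF$ be the family of all resulting graphs, and let $\fF(\cL)$ be the subfamily with a given coloring. The authors of \cite{CGGP} asked whether almost all graphs of $\fF(\cL)$ have bounded dimension when the designs are copies of one affine plane. They also asked about non-Desarguesian planes and about designs other than planes. Our main result answers these questions with the optimal constant.

\begin{theorem}\label{t:main}
Let $A_1,\ldots,A_{r+1}$ be arbitrary affine designs with the same parameters and $r$ parallel classes. Then, uniformly in the designs, as $r\to\infty$:
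\begin{enumerate}
\item the proportion of graphs $X\in\fF$ with $\dimWL(X)=3$ tends to $1$;
\item if the designs are planes of order $q$, then for every coloring $\cL$, the proportion of graphs $X\in\fF(\cL)$ with $\dimWL(X)\ne3$ is $q^{-\omega(q)}$, whether graphs or isomorphism classes are counted.
\end{enumerate}
In particular, for prime powers $q\to\infty$ there are at least
$$q^{(1/2-o(1))q^3}=n^{(1/6-o(1))n}$$
pairwise nonisomorphic strongly regular graphs of dimension $3$ with parameters $(n,q(q+1),q,q)$, where $n=q^2(q+2)$.
\end{theorem}

For general designs one cannot fix the coloring as in (2). For a certain coloring of binary affine spaces, almost all graphs of $\fF(\cL)$ have dimension at least $4$ (Proposition~\ref{p:ex}). For planes, on the other hand, there are bounds with no exceptions.

\begin{theorem}\label{t:all}
Let the designs be planes of order $q\ge3$, and let $X\in\fF$. If at least one of the planes is Desarguesian, then $\dimWL(X)\le4$. In any case, $\dimWL(X)\le4+\lceil\log_2\log_3q\rceil$.
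\end{theorem}

Still larger families of dimension $3$ can be found among the graphs of nets.

\begin{theorem}\label{t:net}
Fix a prime power $k\ge4$, let $m\to\infty$ through the multiples of $k$, and put $n=m^2$. The number of pairwise nonisomorphic strongly regular graphs of dimension $3$ with parameters
\begin{equation}\label{e:net}
\bigl(m^2,\ k(m-1),\ m-2+(k-1)(k-2),\ k(k-1)\bigr)
\end{equation}
is $n^{((k-2)/2-o(1))n}$. The number of all strongly regular graphs with these parameters is, up to isomorphism, at most $n^{(k-2)n/2}$.
\end{theorem}

Two questions remain open. We do not know whether the constant $4$ in Theorem~\ref{t:all} can be replaced by $3$, nor whether a constant bound holds for all planes.

In each proof we mark two or three vertices and show that every vertex becomes definable in counting logic. That two vertices suffice for a graph built from a plane, once its fibers are told apart, is \cite[Theorem~4.2]{CGGP}. There the fibers are told apart by special switchings. We show instead that the partition into fibers can be read off the graph, and that random fluctuations tell the fibers apart. This is in the spirit of Babai, Erd\H{o}s, and Selkow \cite{BES}. The use of generated subplanes and subnets goes back to Miller \cite{Miller}; see \cite{GMW} for random Latin squares. Theorem~\ref{t:net} relies on Keevash's count of orthogonal Latin squares \cite{Keevash}.

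\section{Graphs and definable sets}

\subsection{Notation}
Graphs are finite and simple. The set of common neighbors of vertices $\alpha,\beta,\ldots$ is denoted by $N(\alpha,\beta,\ldots)$. An event holds \emph{with high probability} (whp) if its probability tends to $1$.

\subsection{The Weisfeiler-Leman dimension}
Let $C^m$ be the first-order logic of graphs with counting quantifiers and variables $x_1,\ldots,x_m$. By \cite{CFI,Hella}, the following are equivalent for two graphs and $m\ge2$: the $m$-dimensional algorithm does not distinguish them; they satisfy the same sentences of $C^{m+1}$; Duplicator wins the bijective game with $m+1$ pebbles on them.

Let $b\ge2$ vertices of a graph $X$ be \emph{marked}. A vertex set or a binary relation is \emph{definable} if it is described by a formula of $C^{b+2}$ whose free variables $x_1,\ldots,x_b$ are interpreted as the marked vertices. A vertex is definable if its singleton is, and a real function on the vertices is definable if its level sets are. Two vertices are \emph{separated} if some definable set contains just one of them.

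The definable sets form a Boolean algebra, and the definable functions form an algebra. A relation given by a formula of $C^4$ with two free variables is definable for any marked vertices, as one sees by renaming variables. We use the following rule throughout: \emph{if a function $f$ and a relation $R$ are definable, then so is the function $\gamma\mapsto\sum_{\delta:(\gamma,\delta)\in R}f(\delta)$.} Indeed, let $\varphi$ define a set $S$ and let $\psi$ define $R$. Obtain $\varphi'$ from $\varphi$ by interchanging $x_{b+1}$ and $x_{b+2}$ everywhere. Then $\exists^{=d}x_{b+2}(\psi\wedge\varphi')$ defines the set of vertices with exactly $d$ $R$-neighbors in $S$.

The next lemma is folklore, cf.\ \cite[Lemma~2.4]{Nov}.

\begin{lemma}\label{l:pins}
If all vertices of $X$ are definable, then $\dimWL(X)\le b+1$.
\end{lemma}
\begin{proof}
Let $\varphi_\gamma$ define the vertex $\gamma$. A sentence of $C^{b+2}$ can say that there exist $x_1,\ldots,x_b$ such that each $\varphi_\gamma$ has exactly one solution, each vertex satisfies exactly one $\varphi_\gamma$, and the solutions of $\varphi_\gamma$ and $\varphi_\delta$ are adjacent exactly when $\gamma$ and $\delta$ are. The models of this sentence are the graphs isomorphic to $X$.
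\end{proof}

\subsection{Four standard estimates}
\begin{enumerate}
\item[(P1)] \cite{Hoeffding} If $\xi_i$ are independent with mean $0$ and $|\xi_i|\le b_i$, then for $x>0$ we have $\Pr(\sum\xi_i\le-x)\le\exp(-x^2/(2\sum b_i^2))$. A hypergeometric variable with mean $x$ is less than $x/2$ with probability at most $e^{-x/8}$.
\item[(P2)] \cite{Erdos} A sum of $m$ independent variables, each uniform on two distinct reals, takes any given value with probability at most $m^{-1/2}$.
\item[(P3)] \cite{JP} Permute the entries in each row of a real array independently and uniformly (some cells may be empty and stay so). Then the column sums $D_k$ are negatively associated. In particular, the number of $k$ with $D_k\le x$ has variance at most the number of columns.
\item[(P4)] \cite{CGFS} At most $\prod_l\binom{N}{d_l}^{1/2}$ graphs on $N+1$ labeled vertices have given degrees $d_l$. This is the product theorem for the stars of the complete graph, which cover each edge twice.
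\end{enumerate}

\section{Fon-Der-Flaass graphs}\label{s:fdf}

\subsection{Affine designs}
An \emph{affine design} consists of a set $\Delta$ of $v=q^2\mu$ points, $q\ge2$, and $r\ge2$ partitions of it, the \emph{parallel classes}, into $q$ \emph{blocks} of size $q\mu$. Blocks of different classes share $\mu$ points, and any two points lie in the same number $\lambda$ of blocks. It is well known \cite{BJL} that for some integer $a\ge0$,
$$
\mu=a(q-1)+1,\qquad\lambda=aq+1,\qquad r=q\lambda+1,\qquad v=r(q-1)+1.
$$
Thus $\mu\le\lambda<r/2$. The affine planes are the designs with $\mu=1$. For $\mu>1$,
\begin{equation}\label{e:size}
q\le\sqrt r\le\lambda\le2\mu\quad\text{and}\quad v\le r^{3/2}.
\end{equation}
For a class $P$, let $V_P$ be the space of real functions on $\Delta$ that have sum $0$ and are constant on each block of $P$. These spaces are pairwise orthogonal and have dimension $q-1$. Hence
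\begin{equation}\label{e:dec}
\mR^\Delta=\mR1\oplus\bigoplus\nolimits_PV_P.
\end{equation}

\subsection{The construction}
Let $I=\{1,\ldots,r+1\}$, and let the designs $A_i$, $i\in I$, have disjoint point sets $\Delta_i$, called the \emph{fibers}. A coloring $\cL$ consists of an enumeration $\cL_i=(\cL_{ij})_{j\ne i}$ of the parallel classes of each $A_i$. The set $\Sigma$ consists of bijections $\sigma_{ij}\colon\cL_{ij}\to\cL_{ji}$ with $\sigma_{ji}=\sigma_{ij}^{-1}$. The graph $X$ has vertex set $\bigcup_i\Delta_i$, and its edges join every point of $B$ to every point of $\sigma_{ij}(B)$, for all $i\ne j$ and $B\in\cL_{ij}$. Different pairs $(\cL,\Sigma)$ give different graphs. The following facts are immediate.
\begin{enumerate}
\item[(F1)] For $\alpha\in\Delta_i$ and $j\ne i$, the set $N(\alpha)\cap\Delta_j$ is a block of $\cL_{ji}$. The common neighbors of all points of $B\in\cL_{ij}$ form the block $\sigma_{ij}(B)$. So $B$ is definable if and only if $\sigma_{ij}(B)$ is.
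\item[(F2)] If $\alpha,\beta$ lie in different fibers, then $N(\alpha,\beta)$ misses these two fibers and has $\mu$ points in each of the others.
\item[(F3)] If $\alpha\ne\beta$ lie in $\Delta_i$, then $N(\alpha,\beta)$ is the union of the blocks $\sigma_{ij}(B)$ over the $\lambda$ blocks $B\in\cL_{ij}$, $j\ne i$, that contain both points.
\end{enumerate}
Thus $X$ is strongly regular with parameters $(v(r+1),q\mu r,q\mu\lambda,q\mu\lambda)$. The relation of lying in the same fiber is called the \emph{fiber relation}. We put $K=I\setminus\{1,2\}$.

\section{Fon-Der-Flaass graphs from affine planes}

In this section the designs are planes of order $q\ge3$, so that $|K|=q$.

\subsection{Definable subplanes}

\begin{lemma}\label{l:fib}
Distinct vertices $\alpha,\beta$ lie in the same fiber if and only if $N(\alpha,\beta)\subseteq N(\gamma)$ for some $\gamma\ne\alpha,\beta$. Hence the fiber relation is given by a formula of $C^4$.
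\end{lemma}
\begin{proof}
If they lie in the same fiber, take for $\gamma$ a third point of the line through them. Now let $\alpha\in\Delta_i$ and $\beta\in\Delta_j$ with $i\ne j$, and suppose that $\gamma$ exists. By (F2), the set $N(\alpha,\beta)$ meets all the other $q$ fibers. Since fibers contain no edges, $\gamma\in\Delta_i\cup\Delta_j$, say $\gamma\in\Delta_i$. But then $N(\alpha,\beta)$ is contained in $N(\alpha,\gamma)$, which lies in one fiber by (F3). This is a contradiction.
\end{proof}

Let $\Pi$ be the projective completion of $A_1$, and let $\infty_j$ be the infinite point of the class $\cL_{1j}$. We use Bruck's theorem that a proper subplane of a projective plane of order $s$ has order at most $\sqrt s$, see \cite{HP}.

\begin{lemma}\label{l:sub}
Suppose that the marked vertices include nonadjacent $\alpha\in\Delta_1$ and $\beta\in\Delta_2$. Let $J$ be the set of all $j$ for which $\Delta_j$ is definable, and assume that $|J|\ge4$. Then the definable points of $\Delta_1$ and the points $\infty_j$, $j\in J\setminus\{1\}$, form a subplane of $\Pi$ of order $|J|-2$. If $J=I$, then all vertices are definable.
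\end{lemma}
\begin{proof}
By Lemma~\ref{l:fib}, $j\in J$ whenever $\Delta_j$ has a nonempty definable subset. In particular, $1,2\in J$. Take as lines the definable lines of $A_1$ and the infinite line. By (F1), the infinite point of a definable line is among our points. Hence any two of our lines meet in one of our points.

The line through two definable points is definable by (F3) and (F1). The line through a definable point $\gamma$ and $\infty_j$, $j\in J\setminus\{1\}$, is definable because $N(\gamma)\cap\Delta_j$ is. So any two of our points are joined by one of our lines.

Take distinct $j,k\in J\cap K$. The line $\alpha\infty_j$ meets the line $N(\beta)\cap\Delta_1$ in a definable point $\gamma\ne\alpha$, and $\alpha,\gamma,\infty_2,\infty_k$ form a quadrangle. Thus we have a subplane, and it has $|J|-1$ points on the infinite line.

If $J=I$, the subplane is $\Pi$. So all points of $\Delta_1$, and by symmetry those of $\Delta_2$, are definable. Any other vertex is the only common neighbor, in its fiber, of a vertex of $\Delta_1$ and a vertex of $\Delta_2$. Hence it is definable too.
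\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}
Choose nonadjacent $\alpha\in\Delta_1$, $\beta\in\Delta_2$ and distinct $j,k\in K\setminus\{3\}$. Let $\gamma_1\ne\alpha$ be the point in which the line of $\cL_{1j}$ through $\alpha$ meets $N(\beta)$. Let $\gamma_2\ne\beta$ be the point in which the line of $\cL_{2k}$ through $\beta$ meets $N(\alpha)$. Mark $\alpha$, $\beta$, and the common neighbor $\delta\in\Delta_3$ of $\gamma_1$ and $\gamma_2$.

The vertex $\gamma_1$ is definable, being the only point of $N(\beta,\delta)\cap\Delta_1$. Since $N(\alpha,\gamma_1)$ is a line in $\Delta_j$, we have $j\in J$. Similarly $k\in J$. Thus $J\supseteq\{1,2,3,j,k\}$.

Suppose that one of the planes, say $A_1$, is Desarguesian. Choose $j,k$ so that the cross-ratio of $\infty_2,\infty_3,\infty_j,\infty_k$ is a primitive element of $\mF_q$. Every subplane of $\Pi$ is coordinatized by a subfield, which contains the cross-ratios of its collinear points. So the subplane of Lemma~\ref{l:sub} is $\Pi$, and $J=I$. Lemma~\ref{l:pins} gives $\dimWL(X)\le4$.

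In general, the subplane has order at least $3$. While $J\ne I$, mark one more vertex in a fiber that is not definable. The subplane grows, so its order is at least squared. After at most $\lceil\log_2\log_3q\rceil$ steps we have $J=I$, and Lemma~\ref{l:pins} applies again.\qed

\subsection{Proof of Theorem~\ref{t:main}(2)}
The \emph{profile} of a placement of balls in bins is the multiset of the loads of the bins.

\begin{lemma}\label{l:balls}
Let $q$ bins contain at most $q/2$ balls, and add $M$ balls independently and uniformly, where $q/2\le M\le q$. For every fixed $p$, any given profile has probability $O(q^{(1-p)/2})$.
\end{lemma}
\begin{proof}
Add instead a Poisson number of balls with mean $M$. This number equals $M$ with probability $\mathsf{\Omega}(q^{-1/2})$, so it suffices to prove the bound $O(q^{-p/2})$ in the new model. Now the bins receive independent Poisson numbers of balls with mean $M/q\in[1/2,1]$.

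Condition on the loads of the initially nonempty bins. At least $q/2$ bins remain, and the profile prescribes how many of them have load $0,1,\ldots,p-1$, and at least $p$. These numbers are multinomially distributed, with $p+1$ probabilities bounded away from $0$. By Stirling's formula, each outcome has probability $O(q^{-p/2})$.
\end{proof}

Fix $\cL$ and choose $\Sigma$ uniformly. Condition on all $\sigma_{1i}$ and $\sigma_{2i}$, and mark nonadjacent $\alpha\in\Delta_1$ and $\beta\in\Delta_2$. For $k\in K$, put $L_k=N(\alpha)\cap\Delta_k$, and let $z_k$ be the point of $N(\alpha,\beta)$ in $\Delta_k$. For $l\in K\setminus\{k\}$, the vertex $z_l$ has exactly one neighbor in $L_k$. This neighbor depends only on $\sigma_{kl}$ and is uniformly distributed. Regard the points of $L_k$ as bins and these $q-1$ neighbors as balls, and let $\pi_k$ be the profile.

The load of $\gamma\in L_k$ is $|N(\alpha,\beta,\gamma)|$, a definable function of $\gamma$. Summing over the fiber relation, we see that $\Delta_k$ is definable if $\pi_k$ differs from all other $\pi_l$. If this holds for more than $\sqrt q$ indices $k$, then $J=I$ by Lemma~\ref{l:sub} and Bruck's theorem, and so $\dimWL(X)\le3$.

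Otherwise, for $q\ge16$ there are at least $(q-\sqrt q)/3\ge h:=\lfloor q/4\rfloor$ disjoint pairs of indices with equal profiles. Fix $h$ disjoint pairs $(k_i,k_i')$, in one of at most $q^{2h}$ ways. Let $Q$ be the set of the other $q-2h$ indices of $K$. Condition on all bijections except the $\sigma_{k_il}$ with $l\in Q$. Then the profiles $\pi_{k_i'}$ are determined, while the profiles $\pi_{k_i}$ are independent and satisfy Lemma~\ref{l:balls}. Hence
$$
\Pr(\dimWL(X)>3)\le\bigl(O(q^{2+(1-p)/2})\bigr)^{h}
$$
for every fixed $p$. So this probability is $q^{-\omega(q)}$.

It remains to count isomorphism classes, cf.\ \cite{Muz}. By Lemma~\ref{l:fib} and (F1), an isomorphism between graphs of $\fF(\cL)$ induces a permutation $i\mapsto i'$ of the fibers and takes the lines of $\cL_{ij}$ to those of $\cL_{i'j'}$. Given this permutation, the map on $\Delta_i$ is determined by the images of two points. Indeed, a point off the line through them is an intersection of lines through them, and the points on that line are then recovered in the same way.

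Hence an isomorphism class contains at most $(q+2)!\,q^{4(q+2)}=q^{O(q)}$ graphs of $\fF(\cL)$, whereas
$$|\fF(\cL)|=(q!)^{\binom{q+2}2}=q^{(1/2-o(1))q^3}.$$
So there are $q^{(1/2-o(1))q^3}$ classes, and a proportion $q^{-\omega(q)}$ of them have dimension greater than $3$. As there is more than one class, none has dimension less than $3$. This proves (2) and the last statement of the theorem.\qed

\section{Fon-Der-Flaass graphs from other affine designs}

For planes, statement (1) of Theorem~\ref{t:main} follows from (2). So let $\mu>1$ and let $r$ be large. Choose $X\in\fF$ uniformly. The enumerations $\cL_i$ are then independent and uniform, and given them, so are the $\sigma_{ij}$, $i<j$. All estimates below are uniform in the designs.

\subsection{The fiber relation}
Let $\alpha\in\Delta_1$ and $\beta\in\Delta_2$. For $l\in K$ and $k\ne l$, put
$$
W_l=N(\alpha,\beta)\cap\Delta_l,\qquad w_l(k)=\sum_{B\in\cL_{lk}}\bigl(|B\cap W_l|-\mu/q\bigr)^2\le\mu^2.
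$$
We write $V_{lk}$ for the space $V_P$ with $P=\cL_{lk}$. The projection of the indicator of $W_l$ to $V_{lk}$ has squared norm $w_l(k)/(q\mu)$. Since $|W_l|=\mu$ and $w_l(1)=w_l(2)=\mu^2(q-1)/q$, Eq.~\eqref{e:dec} gives
\begin{equation}\label{e:w}
\sum_{k\in K\setminus\{l\}}w_l(k)=\mu^2(q-1)^2/q.
\end{equation}

\begin{lemma}\label{l:fib2}
Whp, distinct vertices $\alpha,\beta$ lie in the same fiber if and only if $N(\alpha,\beta)$ induces a regular graph of degree $\mu(\lambda-1)$. Hence the fiber relation is whp given by a formula of $C^4$.
\end{lemma}
\begin{proof}
The necessity follows from (F3) and (F1). Let $\alpha,\beta$ lie in different fibers, say in $\Delta_1$ and $\Delta_2$. Condition on $\cL$ and on all $\sigma_{1i}$ and $\sigma_{2i}$. The numbers $e_{kl}$ of edges between $W_k$ and $W_l$, $k<l$, are independent and have mean $\mu^2/q$. By the Cauchy-Schwarz inequality, $(e_{kl}-\mu^2/q)^2\le w_k(l)w_l(k)$. By Eq.~\eqref{e:w},
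$$
\sum_{k<l}w_k(l)w_l(k)\le\frac12\sum_{k\ne l}w_l(k)^2\le\frac12(r-1)q\mu^4.
$$
The set $N(\alpha,\beta)$ has $(r-1)\mu$ vertices, and the expected average degree in it is $(r-2)\mu/q=\mu(\lambda-1/q)$. So if all degrees equal $\mu(\lambda-1)$, then $\sum e_{kl}$ is below its mean by at least $(r-1)\mu^2/4$. By (P1), this has probability at most $e^{-(r-1)/(16q)}$. Since $q\le\sqrt r$, a union bound over all pairs completes the proof.
\end{proof}

\subsection{A first partition of the fibers}
From now on, mark a uniformly chosen pair of nonadjacent vertices $\alpha\in\Delta_1$, $\beta\in\Delta_2$, and condition on this pair. This affects only the distribution of $\sigma_{12}$.

\begin{lemma}\label{l:nonconst}
If $r$ is large enough, then $w_l$ is not constant on $K\setminus\{l\}$.
\end{lemma}
\begin{proof}
Suppose that it is constant. The numbers $qw_l(k)$ are integers, so $r-2$ divides $\mu^2(q-1)^2$ by Eq.~\eqref{e:w}. Since $q^2\mu=v\equiv2q-1\pmod{r-2}$, the number $r-2=aq^2+q-1$ divides
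$$G=(2q-1)^2(q-1)^2<4q^4.$$
It thus suffices to bound $q$, and we may assume that $q\ge5$. As $G\equiv(q-1)(5q-1)\pmod{q^2}$, we have
$$G=(aq^2+q-1)(a'q^2+5q-1)$$
with integers $a\ge1$ and $a'\ge0$. If $a'=0$, then $5q-1$ divides $5^4G\equiv144\pmod{5q-1}$, so $q$ is bounded. If $a'\ge1$, then $aa'\le3$, and the right-hand side is at most $3q^4+O(q^3)$. Since $G=4q^4+O(q^3)$, again $q$ is bounded.
\end{proof}

For $k\in K$, put $D_k=\sum_{l\in K\setminus\{k\}}w_l(k)$. On $\Delta_k$ we have
$$
|N(\alpha,\beta,\gamma)|-\frac{(r-2)\mu}q=\sum_{l\in K\setminus\{k\}}\Bigl(|N(\gamma)\cap W_l|-\frac\mu q\Bigr).
$$
The $l$th summand belongs to $V_{kl}$ and has squared norm $q\mu\,w_l(k)$. So the left-hand side has squared norm $q\mu D_k$. Consequently, if the fiber relation is definable, then so is the function equal to $D_k$ on each $\Delta_k$, $k\in K$, and to $-1$ elsewhere.

Given $\cL_1$ and $\cL_2$, the blocks $N(\alpha)\cap\Delta_l$ and $N(\beta)\cap\Delta_l$, $l\in K$, are independent and uniform in their classes. Hence the sequence $(D_k)$ is independent of $\cL_1$ and $\cL_2$.

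\begin{lemma}\label{l:spread}
For every fixed $T$ there is $c>0$ such that whp there are $T$ disjoint intervals, each containing $D_k$ for at least $cr$ indices $k$.
\end{lemma}
\begin{proof}
Condition on $\cL_{l1}$, $\cL_{l2}$, and $W_l$ for all $l\in K$. The rows $(w_l(k))_{k\in K\setminus\{l\}}$ are then independent uniform permutations of fixed vectors, which are nonconstant by Lemma~\ref{l:nonconst}.

Fix $k$. Each of the $r-2$ independent summands of $D_k$ has two distinct values of probability at least $1/r$ each. So it can be generated as follows: with probability $2/r$, toss a fair coin between these values, and otherwise use the residual distribution. With probability at least $2c'$, for some $c'=c'(T)>0$, at least $4T^2$ coins are tossed. In this case every value of $D_k$ has conditional probability at most $1/(2T)$ by (P2). Therefore the average $\nu$ of the laws of the $D_k$ satisfies $\nu(\mR\setminus Z)\ge c'$ whenever $|Z|\le T$.

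Put $x_0=-\infty$, and let $x_s$ be least with $\nu((x_{s-1},x_s])\ge c'/T$. If only $x_1,\ldots,x_s$ with $s<T$ existed, then $\nu(\mR\setminus\{x_1,\ldots,x_s\})<c'$, which is impossible. So we obtain $T$ intervals. By (P3) and Chebyshev's inequality, whp each of them contains $D_k$ for at least $c'r/(2T)$ indices.
\end{proof}

\subsection{The fibers of the marked vertices}

\begin{lemma}\label{l:two}
Whp, all points of $\Delta_1\cup\Delta_2$ and all fibers are definable.
\end{lemma}
\begin{proof}
By symmetry and (F1), it suffices to show that the points of $\Delta_1$ are definable whp. Condition on a sequence $(D_k)$ satisfying Lemma~\ref{l:spread} with $T=31$. It yields disjoint sets $C_1,\ldots,C_T\subseteq K$ of size at least $cr$. The enumeration $\cL_1$ is still uniform. Whenever the fiber relation is definable, so are the sets $\bigcup_{k\in C_s}\Delta_k$.

Call three distinct points of $A_1$ \emph{aligned} if more than $\lambda-r^{1/3}$ blocks contain them all. Fix two points, and let $g(y)$ be the number of blocks through both that contain $y$. These $\lambda$ blocks lie in different classes, so $\sum_y(g(y)-\lambda/q)^2\le v\lambda/q$. If $y$ is aligned with the two points, then $g(y)-\lambda/q\ge\lambda/3$ by Eq.~\eqref{e:size}. Hence
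\begin{equation}\label{e:al}
\text{at most $9v/(q\lambda)\le9q$ points are aligned with two given points.}
\end{equation}

\emph{Claim. Whp, if distinct points $y,x,x'\in\Delta_1$ are not aligned and $y$ is definable, then $x$ and $x'$ are separated.}

Let $S(x)$ be the set of all $k$ such that $x$ and $y$ lie in one block of $\cL_{1k}$. By (F3), the vertices $x$ and $y$ have $q\mu|S(x)\cap C_s|$ common neighbors in $\bigcup_{k\in C_s}\Delta_k$. So it suffices to show that whp, for every nonaligned triple, $|S(x)\cap C_s|\ne|S(x')\cap C_s|$ for some $s$.

Fix such a triple. The sets $S(x)\setminus S(x')$ and $S(x')\setminus S(x)$ form a uniformly random pair of disjoint subsets of $I\setminus\{1\}$ of a fixed size $h\ge r^{1/3}$. By (P1), with probability $1-e^{-\mathsf{\Omega}(h)}$ their union contains $n_s\ge ch$ elements of $C_s$ for every $s$. Given this union, the probability that every $C_s$ is split evenly is at most
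$$
\binom{2h}h^{-1}4^h\prod_sn_s^{-1/2}\le2\sqrt h\,(ch)^{-T/2}=O(r^{-5}).
$$
There are at most $v^3\le r^{9/2}$ triples, and the claim follows.

The definable block $H=N(\beta)\cap\Delta_1$ is uniformly distributed over the $r(q-1)$ blocks missing $\alpha$. If $\alpha,x,x'$ are aligned, then fewer than $r^{1/3}$ of these blocks contain both $x$ and $x'$. By \eqref{e:al}, the expected number of pairs $(x,x')$ in $H$ that are aligned with $\alpha$ is at most
$$
\frac{9qv\,r^{1/3}}{r(q-1)}\le18qr^{-2/3}|H|\le18r^{-1/6}|H|.
$$
So whp at least half of the points of $H$ are in no such pair. By the claim with $y=\alpha$, each of these points is definable. Their number is at least $q\mu/2>9q+2$. Hence by \eqref{e:al}, for any two points of $\Delta_1$ some third, definable point is not aligned with them. By the claim, the two points are separated.
\end{proof}

\subsection{The remaining fibers}
A subalgebra $U\ni1$ of $\mR^{\Delta_l}$ consists of the functions constant on the parts of a partition, its \emph{atoms}. Call $U$ \emph{closed} if it is invariant under the orthogonal projections to all $V_P$. Its \emph{support} is the set of classes $P$ with $U\cap V_P\ne0$. If $\dim(U\cap V_P)=e\ge1$, then these functions divide the blocks of $P$ into $e+1$ parts. Each part accounts for at least $q-1$ ordered pairs of blocks from different parts. Hence, also for $e=0$,
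\begin{equation}\label{e:sep}
\text{$U\cap V_P$ distinguishes two random distinct blocks with probability $\ge e/q$.}
\end{equation}

For $l\in K$, let $U_l^0$ be the least closed algebra containing $V_{l1}$ and $V_{l2}$. It depends only on $\cL_{l1}$ and $\cL_{l2}$, and $\dim U_l^0\ge q^2$.

When the conclusion of Lemma~\ref{l:two} holds, let $U_l$ be the algebra of definable functions on $\Delta_l$. Summing $f\in U_l$ over neighborhoods, we get a function in $U_k$ whose value on $\sigma_{lk}(B)$ is the sum of $f$ over $B$. The same operation takes us back to $\Delta_l$. It follows that $U_l$ is closed, that $\sigma_{lk}$ carries $U_l\cap V_{lk}$ onto $U_k\cap V_{kl}$, and that $U_l\supseteq U_l^0$. Below we bound the probabilities of events stated in terms of the designs, $\cL$, and $\Sigma$ alone. We do not condition on the conclusion of Lemma~\ref{l:two}.

\begin{lemma}\label{l:rest}
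Whp, all vertices are definable.
\end{lemma}
\begin{proof}
Condition on $\cL_{l1}$ and $\cL_{l2}$ for all $l\in K$.

\emph{Case 1: $q\ge\log^2r$.} Fix $k\in K$ and distinct $x,x'\in\Delta_k$, and condition on $\cL_k$. For at least $r-\lambda-2\ge r/3$ indices $l\in K$, the points $x,x'$ lie in different blocks of $\cL_{kl}$. For such $l$, the class $\cL_{lk}$ is uniform among $r-2$ classes. So the expected dimension of $U_l^0\cap V_{lk}$ is at least $(q^2-1-2(q-1))/r=(q-1)^2/r$.

By \eqref{e:sep}, the space $U_l^0\cap V_{lk}$ distinguishes the $\sigma_{kl}$-images of the two blocks with probability at least $q/(4r)$. These events are independent for different $l$, so all of them fail with probability at most $e^{-q/12}$. There are at most $r^4$ choices of $k,x,x'$. Hence whp all such pairs are separated.

\emph{Case 2: $q<\log^2r$.} We first count supports. Let $U\supseteq U'\supseteq U_l^0$ be closed algebras, and let $P$ be in the support of $U$ but not in that of $U'$. Then $U$ contains the indicator of a nonempty proper union $Y$ of blocks of $P$. Every atom of $U'$ is evenly distributed over these blocks, so $Y$ splits every atom. Adjoining $Y$ to $U'$ and taking the closure therefore at least doubles the dimension.

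Start from $U_l^0$ and repeat this step. We find that every closed $U\supseteq U_l^0$ contains a closed algebra with the same support that is generated over $U_l^0$ by $g$ unions of parallel blocks, where $q^22^g$ does not exceed its dimension. Call algebras of this form \emph{listed}. Each generator can be chosen in at most $r2^q$ ways, and $g\le\log_2v$. So there are $\exp(O(\log^3r))$ listed algebras for each $l$.

If the support has size $d+2$, then $q^22^g\le1+(q-1)(d+2)$. This gives $d\ge2^{g+2}-3\ge4g+1$ and $d\ge(q+1)2^g-2\ge qg$. Hence the number of possible supports of size $d+2$ is at most $M(d)$, where
$$
M(0)=0,\qquad M(d)\le2^{d+1}r^{d/4},\qquad M(d)\le\exp(O(\log^3r)).
$$

Call a graph $\Gamma$ on $K$ \emph{admissible} if, for every $l$, the classes $\cL_{l1}$, $\cL_{l2}$, and $\cL_{lk}$ with $k$ adjacent to $l$ form the support of a listed algebra. The graph $\Gamma_X$ in which $k$ and $l$ are adjacent when $U_l\cap V_{lk}\ne0$ is admissible. Call a vertex of $\Gamma$ \emph{poor} if its degree is at most $0.99r$, and \emph{rich} otherwise.

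\emph{Claim. Whp, every admissible graph has fewer than $0.02r$ poor vertices.}

A fixed graph with degrees $d_l$ is admissible with probability at most $\prod_lM(d_l)\binom{r-2}{d_l}^{-1}$. By (P4), some graph with these degrees is admissible with probability at most $\prod_lM(d_l)\binom{r-2}{d_l}^{-1/2}$.

If there are at least $0.02r$ poor vertices, then every rich vertex has at least $0.01r$ poor neighbors. With $\delta=10^{-3}$, this gives
$$\prod_{l\text{ poor}}e^{\delta d_l}\prod_{l\text{ rich}}e^{-0.01\delta r}\ge1.$$
Multiply the last estimate by this product and sum over all degree sequences. The claim then fails with probability at most $\varepsilon^{r-1}$, where
$$
\varepsilon=\sum_{1\le d\le0.99r}M(d)\binom{r-2}d^{-1/2}e^{\delta d}+\sum_{0.99r<d<r}M(d)e^{-0.01\delta r}.
$$
For $d\le r^{0.1}$ we have $\binom{r-2}d\ge r^{0.8d}$, so the $d$th term is at most $2(6r^{-0.15})^d$. For $r^{0.1}<d\le0.99r$ we have $\binom{r-2}d\ge1.01^d$, so the $d$th term is at most $\exp(O(\log^3r)-0.003d)$. The second sum also tends to $0$. Thus $\varepsilon\to0$, which proves the claim.

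Suppose now that the conclusions of the claim and of Lemma~\ref{l:two} hold, but two points of some fiber $\Delta_k$ are not separated. If all points of $\Delta_l$ are definable, then these two points lie in one block of $\cL_{kl}$. So there are at most $\lambda$ such fibers $\Delta_l$. Hence at least $r/2$ fibers $\Delta_k$ contain a nonseparated pair of points $x_k,x_k'$.

For each of these $k$, the points $x_k,x_k'$ lie in different blocks of $\cL_{kl}$ for at least $r/2$ indices $l$, all in $K$. This gives at least $r^2/4$ ordered pairs $(k,l)$. By the claim, at most $0.03r^2$ of them are nonedges of $\Gamma_X$. Choose listed algebras $U_l'\subseteq U_l$ with the same supports as the $U_l$. Then at least $0.1r^2$ unordered pairs can be written as $\{k,l\}$ so that
\begin{enumerate}
\item[(a)] $x_k,x_k'$ lie in different blocks of $\cL_{kl}$, and $U_l'\cap V_{lk}\ne0$;
\item[(b)] $U_l'\cap V_{lk}$ does not distinguish the $\sigma_{kl}$-images of these blocks.
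\end{enumerate}
Moreover, (b) holds for every pair satisfying (a).

Condition on $\cL$. The algebras $U_l'$ and the points $x_k,x_k'$ can be chosen in $\exp(O(r\log^3r))$ ways, and they determine the pairs satisfying (a). By \eqref{e:sep} and the independence of the $\sigma_{kl}$, condition (b) holds for all these pairs with probability at most $\exp(-0.1r^2/q)$. As $q<\log^2r$, the union bound tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(1)}
By Lemmas~\ref{l:rest} and~\ref{l:pins}, whp $\dimWL(X)\le3$. It remains to find two nonisomorphic graphs in $\fF$.

At least half of the graphs of $\fF$ satisfy the conclusion of Lemma~\ref{l:fib2}, and $|\fF|\ge2^{(q-1)r^2/2}$. An isomorphism between two such graphs permutes the fibers and induces isomorphisms of the designs. Since $\lambda<r/2$, a random choice shows that each design has at most $\lceil2\log_2v\rceil$ classes whose blocks distinguish all points. An isomorphism of designs is determined by the images of these blocks. Hence an isomorphism class contains at most $\exp(O(qr\log^2r))=o(|\fF|)$ of these graphs.\qed

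\subsection{An exceptional coloring}
Let $I=\mF_2^d$, let $\Delta_i=\{i\}\times\mF_2^d$ carry the design of affine hyperplanes, and let $\cL_{ij}$ consist of the two level sets of $x\mapsto(i+j)\cdot x$. The graphs of $\fF(\cL)$ correspond to the symmetric arrays $c=(c_{ij})$ over $\mF_2$ with zero diagonal. Namely, $(i,x)$ and $(j,y)$ are adjacent in $X_c$ if and only if $(i+j)\cdot(x+y)+c_{ij}=1$. Duplicator's strategy below uses translations within fibers, as in \cite{CFI,DGMN}.

\begin{proposition}\label{p:ex}
As $d\to\infty$, almost all graphs $X_c$ have dimension at least $4$.
\end{proposition}
\begin{proof}
For $f\colon\mF_2^d\to\mF_2$ with $f(0)=0$, put $c^f_{ij}=c_{ij}+f(i+j)$. Duplicator wins the game with four pebbles on $X_c$ and $X_{c^f}$. She keeps the pebbles on pairs $(i_a,x_a)$, $(i_a,x_a+t_a)$ such that $t_a=t_b$ whenever $i_a=i_b$, and
$$
(i_a+i_b)\cdot(t_a+t_b)=f(i_a+i_b).
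$$
Such a position is a partial isomorphism. When at most three pebbles are placed, she plays a bijection $(l,x)\mapsto(l,x+t(l))$. Here $t(i_a)=t_a$, and for any other $l$ the vector $t(l)$ solves the equations $(l+i_a)\cdot(t(l)+t_a)=f(l+i_a)$, one for each pebbled fiber. The vectors $l+i_a$ are linearly independent unless there are three of them and $l=i_1+i_2+i_3$. In that case the sum of the three equations coincides with the sum of the three displayed conditions. So a solution always exists.

Let $\tau(X)$ be the sum, over all $6$-tuples of vertices, of $(-1)^e$, where $e$ is the number of adjacent pairs of entries. Since $\sum_{a<b}(i_a+i_b)\cdot(x_a+x_b)=(\sum_ai_a)\cdot(\sum_ax_a)$,
$$
\tau(X_{c^f})=2^{6d}\sum_{i_1+\cdots+i_6=0}\ \prod_{a<b}(-1)^{c_{i_ai_b}+f(i_a+i_b)}.
$$
Let $W=\langle e_1,\ldots,e_4\rangle$. In this expansion, the character $f\mapsto(-1)^{\sum_{w\in W}f(w)}$ arises from the tuples whose $15$ pairwise sums are the nonzero vectors of $W$. Each such tuple lies in a coset of $W$. Every coset contains one, namely a translate of $(0,e_1,e_2,e_3,e_4,e_1+\cdots+e_4)$.

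For random $c$, the coefficient of this character is thus $2^{6d}$ times a sum of $2^{d-4}$ independent copies of a fixed nonconstant variable. So whp it is nonzero. Then $\tau(X_{c^f})\ne\tau(X_c)$ for some $f$, and the two graphs are not isomorphic.
\end{proof}

\section{Proof of Theorem~\ref{t:net}}

\subsection{Graphs of nets}
Put $F=\mF_k$, and let $M$ be a set of $m$ symbols. A \emph{net} of order $m$ is a subset of $M^F$ that any two coordinates map bijectively onto $M^2$. A \emph{line} of class $a\in F$ consists of the points with a given $a$th coordinate. In the \emph{graph} of the net, distinct points are adjacent if they lie on a common line. This graph has parameters \eqref{e:net}, and a point outside a line has exactly $k-1$ neighbors on it.

The number $\nu(m)$ of nets is the number of $(k-2)$-tuples of mutually orthogonal Latin squares of order $m$. Trivially $\nu(m)\le m^{(k-2)m^2}$. For fixed $k$, Keevash's theorem \cite{Keevash}, as stated in \cite[Theorem~1]{BDS}, gives
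\begin{equation}\label{e:kee}
\nu(m)=m^{(k-2-o(1))m^2}.
\end{equation}
For fixed $k$ and large $m$, every strongly regular graph with parameters \eqref{e:net} is the graph of a net \cite{Bruck}. This proves the upper bounds in Theorem~\ref{t:net}.

Mark two nonadjacent points $\alpha,\beta$. For $a\ne b$, let $z_{ab}$ be the intersection of the line of class $a$ through $\alpha$ with the line of class $b$ through $\beta$. These points form the set $Z=N(\alpha,\beta)$. Put $R_a=\sum_{b\ne a}|N(z_{ab})\cap Z|$.

\begin{lemma}\label{l:net}
If $m\ge2k^2$ and the numbers $R_a$ are pairwise distinct, then every line through a definable point is definable.
\end{lemma}
\begin{proof}
Two distinct neighbors of $\alpha$ have at least $m-3$ common neighbors in $N(\alpha)$ if they lie on one line through $\alpha$, and at most $k(k-2)$ otherwise. So the partition of $N(\alpha)$ into lines is a definable relation. Summing the degrees in $Z$ over this relation, we see that for every $a$ the line $\Lambda_a$ of class $a$ through $\alpha$ is definable.

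Let $\gamma\notin\Lambda_a$ be definable, and let $\Lambda$ be the line of class $a$ through $\gamma$. The set $S=N(\gamma)\cap\Lambda_a$ has one point on each of the other $k-1$ lines through $\gamma$. Let $S'$ be the definable set of neighbors of $\gamma$ that have a neighbor in $S$. It contains all points of $N(\gamma)\setminus(\Lambda\cup S)$ and at most $(k-1)(k-2)$ points of $\Lambda$. Hence a neighbor of $\gamma$ has at least $m-3$ neighbors in $S'$ if it is outside $\Lambda$, and at most $2(k-1)(k-2)<m-3$ if it is on $\Lambda$. So $\Lambda$ is definable.
\end{proof}

\subsection{A random product}
We use the standard product construction for nets. Let $m=ku$ and $M=F\times U$, where $|U|=u$. For every \emph{cell} $c=(x,y)\in F^2$, choose independently and uniformly a net $O_c\subseteq U^F$. The points
$$
\bigl((y-ax,\,w_a)\bigr)_{a\in F},\qquad c=(x,y)\in F^2,\quad w\in O_c,
$$
form a net of order $m$. We say that such a point lies \emph{over} $c$. Different choices give different nets. The distribution of $O_c$ is invariant under permuting the symbols in any one coordinate.

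Condition on $O_{(0,0)}$ and $O_{(0,1)}$, and mark points $\alpha$ over $(0,0)$ and $\beta$ over $(0,1)$. They are nonadjacent. The point $z_{ab}$ lies over $(1/(a-b),\,a/(a-b))$, and these cells run once through all cells with $x\ne0$.

\begin{lemma}\label{l:asym}
As $u\to\infty$, the numbers $R_a$ are pairwise distinct with probability at least $(1-o(1))u^{-\binom{k-1}2}$.
\end{lemma}
\begin{proof}
The $e$th coordinate of $z_{ab}$ has first component $h=(a-e)/(a-b)$. Here $h=0$ if and only if $e=a$, and $h=1$ if and only if $e=b$. For $h\ne0,1$ and $a\ne e$, exactly one $b$ gives the value $h$. Let $\xi(e,h,a)$ be the second component of the $e$th coordinate of this $z_{ab}$. By the invariance noted above, the symbols $\xi(e,h,a)$ are independent and uniform in $U$.

Two distinct points agree in at most one coordinate. So the edges in $Z$, apart from those on lines through $\alpha$ or $\beta$, correspond bijectively to the \emph{coincidences} $\xi(e,h,a)=\xi(e,h,a')$ with $a\ne a'$. Thus $R_a-2(k-1)(k-2)$ is the number of coincidences involving $a$.

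Write $F=\{f_0=0,f_1=1,f_2,\ldots,f_{k-1}\}$. With probability $(1-o(1))u^{-\binom{k-1}2}$, the coincidences are exactly
$$
\xi(f_{i-1},f_j,f_i)=\xi(f_{i-1},f_j,f_0),\qquad2\le j\le i\le k-1.
$$
Then $f_i$ is involved in $i-1$ of them for $i\ge1$, and $f_0$ is involved in $\binom{k-1}2>k-2$ of them.
\end{proof}

A \emph{closed system} is a family of nonempty sets $D(a,h)\subseteq U$, $a,h\in F$, with the following property. For every cell $c=(x,y)$ and $w\in O_c$, if $w_a\in D(a,y-ax)$ holds for two values of $a$, then it holds for all $a$.

\begin{lemma}\label{l:closed}
With probability at least $1-u^{1-k^2}$, every closed system has all its sets equal to $U$.
\end{lemma}
\begin{proof}
Fix a cell, and write $D_a=D(a,y-ax)$. Take distinct $a,b\in F$ and $\xi\in D_a$. For every $e\ne a,b$, the tuples $w\in O_c$ with $w_a=\xi$ and $w_b\in D_b$ have distinct $e$th coordinates, all in $D_e$. So $|D_b|\le|D_e|$. It follows that all sets of a closed system have the same size $s$.

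For a fixed family of $s$-sets, these $e$th coordinates form independent uniform $s$-subsets of $U$, as $e$ and the cell vary. So the family is closed with probability at most $\binom us^{-(k-2)k^2}$. There are $\binom us^{k^2}$ families. Since $k\ge4$, the sum over $1\le s<u$ is at most $u\cdot u^{-k^2}$.
\end{proof}

Let $u$ be large. Since $k^2-1>\binom{k-1}2$, the events of Lemmas~\ref{l:asym} and~\ref{l:closed} hold together with probability at least $u^{-k^2}$. Assume that they do. Let $D(a,h)$ be the set of all $\xi$ for which the line of class $a$ with symbol $(h,\xi)$ is definable.

By Lemma~\ref{l:net}, all points of $Z$ and all lines through them are definable. As $Z$ has a point over every cell with $x\ne0$, the sets $D(a,h)$ are nonempty. A point on two definable lines is definable, so by Lemma~\ref{l:net} these sets form a closed system. Hence all lines, and therefore all points, are definable. By Lemma~\ref{l:pins}, the graph has dimension at most $3$.

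By Eq.~\eqref{e:kee}, the number of nets obtained in this way is at least
$$u^{-k^2}\nu(u)^{k^2}=m^{(k-2-o(1))m^2}.$$
The first sentence in the proof of Lemma~\ref{l:net} applies to every point $\alpha$. So the graph determines the lines, and hence their partition into classes. Thus at most $k!\,(m!)^k$ nets have a graph in a given isomorphism class. This leaves $n^{((k-2)/2-o(1))n}$ classes. Since there is more than one, they all have dimension exactly $3$.\qed

\end{document}
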